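\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\RR{{\mathbb R}}
\newcommand\one{{\mathbf 1}}
\newcommand\torus[1]{\RR^{#1}/\RR\one}
\DeclareMathOperator\FW{FW}
\DeclareMathOperator\val{val}
\DeclareMathOperator\opt{opt}
\DeclareMathOperator\dist{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tropical medians of trees in almost-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Com\u{a}neci and Joswig reduced the asymmetric tropical Fermat--Weber problem to a transportation problem.
For $m$ equidistant trees on $n$ leaves, its cost matrix has $m\binom n2$ entries.
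We solve this problem exactly in expected time $(mn+n^2)^{1+o(1)}$, provided that the distances are polynomially bounded integers.
This is almost linear in the size of the input plus the output.
A description of the entire Fermat--Weber set is obtained within the same time.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A \emph{tropical median}, or \emph{Fermat--Weber point}, of $m$ sites in $\torus N$ minimizes the sum of the asymmetric tropical distances from the sites.
The main result of Com\u{a}neci and Joswig \cite{CJ} identifies these points with the optimal dual solutions of an $m{\times}N$ transportation problem.
For $m\ge N$ one of them can therefore be found in $O(N^2m\log^2m)$ time \cite[Theorem~15 and Corollary~16]{CJ}.
In their application the sites are equidistant trees on $n$ leaves, so that $N=\binom n2$, and the median serves as a consensus tree.
The bound then reads $O(mn^4\log^2m)$.
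For polynomially bounded integer distances, the almost-linear algorithms for minimum-cost flow \cite{CKLPPS,BCK} reduce it to $(mn^2)^{1+o(1)}$.
No method that reads the whole cost matrix can be substantially faster.
However, the trees themselves have only $O(mn)$ nodes.

Our main result, Theorem~\ref{thm:main}, avoids the cost matrix.
If the distances are integers bounded by $U$, then an exact Fermat--Weber point and an optimal transportation plan can be computed in expected time
\[
  (mn+n^2)^{1+o(1)}\log^2U \enspace.
\]
For polynomially bounded $U$ this saves a factor of $\min(m,n)$, up to subpolynomial terms, over merely writing down the matrix.
The input has size $\Theta(mn)$, and a Fermat--Weber point has $\binom n2$ coordinates.
So the running time is almost linear in the input plus the output, for all $m$ and $n$.
For $m\ge n$ it is almost linear in the input alone.
Working with trees loses no generality, because every Fermat--Weber problem in $\torus k$ is a Fermat--Weber problem for trees on $2k+1$ leaves; see Example~\ref{ex:general}.

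The method rests on one observation.
Any feasible plan, optimal or not, selects at least two ``long'' sides in each triangle of leaves, just as a tree does.
These choices need not come from a tree.
Still, they suffice to compress the cost matrix into $O(n\log n)$ columns, which we call hubs.
The compressed problem overestimates the optimum.
Yet an inverse polylogarithmic fraction of the improvement that it promises can be achieved in the original problem.
Repeating this step leads to an optimal plan.

Section~\ref{sec:prelim} fixes the notation and states the algorithms that we use as subroutines.
Section~\ref{sec:triangles} develops the combinatorics of long sides.
As a first application, Section~\ref{sec:FW} describes the Fermat--Weber set by $O(mn+n^2)$ constraints, which also gives a fast optimality test.
The hubs are constructed in Section~\ref{sec:hubs}.
Section~\ref{sec:main} contains the main theorem and its consequence for consensus trees.

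\smallskip
\noindent\textbf{Related work.}
The geometric results of \cite{CJ} were extended to weighted sites by Cox and Curiel \cite{CC}, and to other location problems by Com\u{a}neci \cite{Com}.
Sabol, Barnhill, Yoshida and Miura \cite{SBYM} treat a family of tropical distances by minimum-cost flows, and they obtain the tropical vertices of the Fermat--Weber set from shortest paths.
We use the latter idea in Corollary~\ref{cor:set}.
Their networks have an arc for every coordinate of every site.
Lenzen and Weis \cite{LW} compute tropical medians repeatedly in order to cluster trees.
For several consensus methods that ignore edge lengths, running times linear or nearly linear in $mn$ are known \cite{JSS,GLSW}.

Our outer loop follows a known pattern, in which a residual problem is repeatedly approximated by a network flow problem.
Axiotis, Karczmarz, Mukherjee, Sankowski and Vladu \cite{AKMSV} use it to minimize sums of submodular functions.
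Their approximation loses a factor quadratic in the number of variables of a summand, which would be $m$ here.
Our contribution is a small network for which the loss is polylogarithmic.
One ingredient, Lemma~\ref{lem:king}, is a counting version of Landau's argument that a vertex of maximal score in a tournament reaches every other vertex in at most two steps \cite{Landau}.

\section{Trees and transportation}\label{sec:prelim}
\noindent
Let $n\ge3$.
We call the elements of $[n]$ \emph{leaves}, and we let $E$ be the set of the $N=\binom n2$ \emph{pairs} $ab=ba$ of distinct leaves.
An equidistant tree is the same as an \emph{ultrametric}, that is, a function $D\colon E\to\RR_{\ge0}$ with
\[
  D(ab)\ \le\ \max\bigl(D(ac),D(bc)\bigr) \enspace.
\]
With the convention $D(aa)=0$ this holds for all $a,b,c\in[n]$.

Throughout, $D_1,\dots,D_m$ are ultrametrics with values in $\{0,1,\dots,U\}$, where $U\ge2$.
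They form the rows of an $m{\times}N$ matrix $V$.
We abbreviate
\[
  M\ :=\ mn+n^2 \enspace.
\]
Each $D_i$ is given as a rooted tree with $O(n)$ nodes, in which $D_i(ab)$ is stored at the lowest common ancestor of $a$ and $b$.
After $O(mn)$ preprocessing, any entry of $V$ can be looked up in constant time \cite{HT}.
Running times refer to a random access machine with words of $\Theta(\log(MU))$ bits.

The \emph{asymmetric tropical distance} from $v$ to $x$ in $\torus N$ is
\[
  d_\triangle(v,x)\ =\ \sum_{e\in E}(x_e-v_e)+N\max_{e\in E}(v_e-x_e) \enspace.
\]
The \emph{Fermat--Weber set} $\FW(V)$ consists of the minimizers of $\sum_i d_\triangle(D_i,x)$.
Equivalently, its points are the $x$-parts, modulo $\RR\one$, of the optimal solutions of
\begin{equation}\label{eq:lp}
  \text{minimize}\quad N\sum_{i\in[m]} t_i+m\sum_{e\in E} x_e
  \qquad\text{subject to}\quad t_i+x_e\ge D_i(e)\ \text{ for all } i,e \enspace.
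\end{equation}
The set $\FW(V)$ is a bounded polytrope, and its points are again equidistant trees \cite[Theorems~4 and~18]{CJ}.

A \emph{plan} is a nonnegative $m{\times}N$ matrix $y$ with all row sums equal to $N$ and all column sums equal to $m$.
The dual of \eqref{eq:lp} is the transportation problem of maximizing
\[
  \val(y)\ :=\ \sum_{i,e}D_i(e)\,y_{ie}
\]
over all plans.
We write $\opt$ for the maximum.
A plan is \emph{basic} if its support is a forest in $K_{m,N}$.
Basic plans are integral and have fewer than $m+N$ nonzero entries.
Plans are always stored as lists of their nonzero entries.

\begin{example}\label{ex:general}
Let the rows of $A\in\{0,\dots,U\}^{m\times k}$ be arbitrary sites in $\torus k$.
Put $n=2k+1$ and $\pi(\ell)=\min(\ell,n-\ell)$, and define
\[
  D_i(ab)\ =\ (b-1)U+A_{i,\pi(b-1)}\qquad\text{for } a<b \enspace.
\]
This is a nondecreasing function of $b$.
Hence it is the ultrametric of a caterpillar tree, with values at most $nU$.
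Up to additive constants, column $j$ of $A$ occurs $j+(n-j)=n$ times in $V$.
Optimal solutions of \eqref{eq:lp} satisfy $x_e=\max_i(D_i(e)-t_i)$.
After this substitution, the objective function for $V$ is $n$ times the one for $A$, plus a constant.
So $\FW(V)$ is the image of $\FW(A)$ under the injective map $z\mapsto\bigl((b-1)U+z_{\pi(b-1)}\bigr)_{a<b}$.
\end{example}

We use the following three known algorithms.
Here $\alpha$ is the number of arcs, and $B,C\ge2$.
\begin{itemize}
\item[(A1)]
Suppose that the demands and capacities in a network are integers of absolute value at most $B$, and the costs are integers of absolute value at most $C$.
Then a minimum-cost flow can be computed in time $\alpha^{1+o(1)}\log B\log C$ \cite[Theorem~1.1]{BCK}.
\item[(A2)]
In a digraph with integral arc lengths of absolute value at most $C$, a Las Vegas algorithm finds a shortest path tree from a given source, or a negative cycle, in expected time $\alpha(\log\alpha)^{O(1)}\log C$ \cite{BNW,BCF}.
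Within that time one can thus solve a system of $\alpha$ inequalities of the form $z_\mu-z_\nu\le\gamma_{\mu\nu}$, or prove it infeasible.
\item[(A3)]
A plan with $\alpha$ nonzero entries which is optimal among the plans supported on some given set can be made basic in time $O(\alpha\log\alpha)$, without changing its value or enlarging its support.
To this end one inserts the support edges into a forest one at a time and cancels each cycle as it appears, using dynamic trees \cite{ST}.
By optimality, all these cycles have cost zero.
\end{itemize}

\section{Long sides of triangles}\label{sec:triangles}
\noindent
In this section and the next two we fix a basic plan $y$.
Three distinct leaves form a \emph{triangle}, whose \emph{sides} are its three pairs.
Let $g$ be one of the sides.
In each tree, at least one of the two other sides is no shorter than $g$.
Since column $g$ of $y$ sums to $m$, one of those two sides, $h$, satisfies
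\begin{equation}\label{eq:parent}
  \sum_{i\,:\,D_i(h)\ge D_i(g)}y_{ig}\ \ge\ \frac m2 \enspace.
\end{equation}
We choose one such $h$ by a fixed rule and call it the \emph{parent} of $g$ in this triangle.
So half of column $g$ can be moved into column $h$ without losing value.

The parent can be found in constant time after $O(M)$ preprocessing.
This is clear if column $g$ has a single nonzero entry.
As $y$ is basic, the other columns have fewer than $2m$ nonzero entries in total, and all their parents can be tabulated in $O(mn)$ time.

Let $\Gamma$ be the digraph on $E$ with an arc $h\to g$ whenever $h$ is the parent of $g$ in some triangle.
We never store $\Gamma$.
Within one triangle, every side has exactly one incoming arc.
Hence there is a unique directed cycle, of length two or three, and all three sides are reachable from each side on that cycle.

\begin{definition}
The sides on this cycle are the \emph{long} sides of the triangle.
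For a pair $ab$ we set
\[
  Z(ab)\ :=\ \{a,b\}\cup\{c\mid ab\text{ is long in the triangle }abc\}
  \qquad\text{and}\qquad s(ab)\ :=\ |Z(ab)| \enspace.
\]
Moreover, $Z(aa):=\{a\}$ and $s(aa):=1$.
\end{definition}

\begin{example}
Let $m=1$, and let the tree be binary with positive edge lengths.
Then the long sides of a triangle are its two longest sides, and $Z(ab)$ is the smallest clade containing $a$ and $b$.
\end{example}

In general the sets $Z(ab)$ need not form a hierarchy.
The next two lemmas show that they still obey some of the counting properties of clades.

\begin{lemma}\label{lem:count}
Let $a$ be a leaf.
\begin{enumerate}
\item For all leaves $b,c$ we have $c\in Z(ab)$ or $b\in Z(ac)$.
\item Every nonempty $X\subseteq[n]$ satisfies $\sum_{b\in X}|Z(ab)\cap X|>|X|^2/2$.
\item For $\tau>0$, fewer than $2\tau$ leaves $b$ satisfy $s(ab)\le\tau$.
\item We have $\sum_{b\in[n]}1/s(ab)\le\Lambda:=2(1+\ln n)$.
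\end{enumerate}
\end{lemma}

\begin{proof}
If $a,b,c$ are distinct, then (1) holds because at most one side of a triangle is not long.
Otherwise it follows from the definition of $Z$.
By (1), the sum in (2) is at least $|X|+\binom{|X|}2$.
If the set $X$ of leaves in (3) is nonempty, then (2) gives $\tau|X|>|X|^2/2$.
Finally, by (3) the $j$-th smallest of the numbers $s(ab)$ exceeds $j/2$, which implies (4).
\end{proof}

\begin{lemma}\label{lem:king}
Let $a$ be a leaf, and let $X,Y\subseteq[n]$ be nonempty.
Suppose that $s(av)\le\tau$ for all $v\in Y$, and that $|X|\ge\tau-|Y|/8$.
If $u\in X$ and $v\in Y$ are uniform and independent, then $v\in Z(au)$ with probability at least $|Y|/(16\tau)$.
\end{lemma}

\begin{proof}
Call $(u,v)\in X\times Y$ good if $v\in Z(au)$.
By Lemma~\ref{lem:count}(1) this holds whenever $u\notin Z(av)$.
If $|X|\ge2\tau$, the probability is thus at least $1/2$.
That suffices because $|Y|<2\tau$.

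Now let $|X|<2\tau$, and put $Y_1=Y\cap X$ and $Y_2=Y\setminus X$.
By Lemma~\ref{lem:count}(2), at least $|Y_1|^2/2$ elements of $Y_1\times Y_1$ are good.
For $v\in Y_2$ the number of $u$ such that $(u,v)$ is good is at least
\[
  |X|-|Z(av)\cap X|\ \ge\ |X|-\tau+|Z(av)\cap Y_2|\ \ge\ |Z(av)\cap Y_2|-|Y|/8 \enspace.
\]
We sum over $v\in Y_2$ and use Lemma~\ref{lem:count}(2) again.
The total number of good elements is at least
\[
  \frac{|Y_1|^2+|Y_2|^2}2-\frac{|Y|^2}8\ \ge\ \frac{|Y|^2}8 \enspace.
\]
Dividing by $|X||Y|<2\tau|Y|$ finishes the proof.
\end{proof}

Next we describe certain short paths in $\Gamma$.

\begin{definition}
A \emph{chain} from $e=ab$ is a sequence of pairs $f_0=e,f_1,\dots,f_k$ such that $f_\ell=p_\ell c_\ell$ with $p_\ell\in\{a,b\}$ and $c_\ell\in Z(f_{\ell-1})$ for $1\le\ell\le k$.
Its \emph{trace} consists of $e$ and of all $ac_\ell$, $bc_\ell$ and $c_\ell c_{\ell+1}$ whose two leaves are distinct.
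\end{definition}

\begin{lemma}\label{lem:chain}
Every pair in the trace of a chain from $e$ is reachable from $e$ by a path in $\Gamma$ that stays in the trace.
\end{lemma}

\begin{proof}
We use induction on $\ell$ and ignore expressions with two equal leaves.
Suppose that $f_{\ell-1}=pc$ is reachable.
Here $(p,c)=(p_{\ell-1},c_{\ell-1})$, or $(p,c)=(a,b)$ if $\ell=1$.
If $c_\ell\notin\{p,c\}$, then $pc$ is long in the triangle $pcc_\ell$, and so $pc_\ell$ and $cc_\ell$ are reachable.
If $c_\ell\in\{p,c\}$, then the only pair among $pc_\ell$ and $cc_\ell$ is $pc$ itself.

It remains to reach $qc_\ell$, where $\{p,q\}=\{a,b\}$.
If $c_\ell\in\{a,b\}$, this pair can only be $e$.
Otherwise its parent in the triangle $abc_\ell$ is $e$ or $pc_\ell$, and both are reachable.
\end{proof}

\section{Fermat--Weber sets}\label{sec:FW}
\noindent
Let $Q(y)$ be the set of feasible solutions $(t,x)$ of \eqref{eq:lp} with $t_i+x_e=D_i(e)$ whenever $y_{ie}>0$.
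By complementary slackness, $Q(y)$ is nonempty if and only if $y$ is optimal.
In that case it is the set of all optimal solutions of \eqref{eq:lp}.
Its definition involves $mN$ constraints, but far fewer are needed.

\begin{theorem}\label{thm:sparse}
In $O(M)$ time one can compute leaves $\nu(a)<a$, for $2\le a\le n$, such that $Q(y)$ is the solution set of the following system of $O(M)$ constraints:
\begin{equation}\label{eq:sparse}
\begin{aligned}
  t_i+x_e&=D_i(e) &&\text{if } y_{ie}>0\,,\\
  t_i+x_{a\nu(a)}&\ge D_i(a\nu(a)) &&\text{for } i\in[m] \text{ and } a\ge2\,,\\
  x_{ab}&\ge x_{a\nu(a)}\ \text{ and }\ x_{ab}\ge x_{\nu(a)b} \quad&&\text{for } b<a \text{ with } b\ne\nu(a)\,.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Let $(t,x)\in Q(y)$, and let $h\to g$ be an arc of $\Gamma$.
By \eqref{eq:parent} there is an $i$ with $y_{ig}>0$ and $D_i(h)\ge D_i(g)$.
Thus
\[
  x_h\ \ge\ D_i(h)-t_i\ \ge\ D_i(g)-t_i\ =\ x_g \enspace.
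\]
It follows that $x$ satisfies the ultrametric inequality on each triangle, and that it attains its maximum there on every long side.

To define $\nu(a)$, start with the candidate $c=1$ and scan $b=2,\dots,a-1$.
If $c\in Z(ab)$, keep $c$.
Otherwise $b\in Z(ac)$, and we replace $c$ by $b$.
The final candidate $\nu(a)$ satisfies $x_{a\nu(a)}\le x_{ab}$ for all $b<a$ and all $(t,x)\in Q(y)$.
For $b\ne\nu(a)$ the ultrametric inequality then gives $x_{\nu(a)b}\le x_{ab}$.
So every point of $Q(y)$ solves \eqref{eq:sparse}.

Conversely, let $(t,x)$ solve \eqref{eq:sparse}.
We prove $t_i+x_{ab}\ge D_i(ab)$ for $b<a$ by induction on $a$.
For $b=\nu(a)$ this is one of the constraints.
Otherwise
\[
\begin{aligned}
  t_i+x_{ab}\ &\ge\ \max\bigl(t_i+x_{a\nu(a)},\,t_i+x_{\nu(a)b}\bigr)\\
  &\ge\ \max\bigl(D_i(a\nu(a)),\,D_i(\nu(a)b)\bigr)\ \ge\ D_i(ab) \enspace,
\end{aligned}
\]
where the induction hypothesis applies because $\nu(a)$ and $b$ are smaller than $a$.
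\end{proof}

\begin{corollary}\label{cor:set}
In expected time $M(\log M)^{O(1)}\log U$ one can decide whether $y$ is optimal.
If it is, one also obtains a Fermat--Weber point, the dimension $d$ of $\FW(V)$, its affine hull, and at most $d(d+1)$ inequalities defining $\FW(V)$ in that hull.
The tropical vertices of $\FW(V)$, in coordinates on the affine hull, take another $O(d^3)$ time.
\end{corollary}

\begin{proof}
In the variables $-t_i$ and $x_e$, every constraint in \eqref{eq:sparse} bounds a difference of two variables.
So (A2) either proves that $Q(y)$ is empty or finds a point $(t^*,x^*)$ in it.

In the second case we substitute $t_i=t_i^*-z_i$ and $x_e=x_e^*+z_e$.
Each inequality takes the form $z_\mu-z_{\mu'}\le\gamma$ with $\gamma\ge0$.
We view it as an arc from $\mu$ to $\mu'$ of length $\gamma$.
Every solution is constant on each strong component of the subgraph of arcs of length zero.
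Contract these components, delete the loops, and keep only a shortest one among parallel arcs.
This takes $O(M)$ time and leaves a digraph on, say, $k$ nodes, in which every cycle has positive length.
Its inequalities can be satisfied strictly, so they define a polyhedron of dimension $k$.

Each component contains a pair, since each row of $y$ is nonzero.
Therefore $x$ determines $z$, and $d=k-1$.
The components describe the affine hull, and the at most $k(k-1)$ arcs give the inequalities.
The maximum of $z_\mu-z_{\mu'}$ on the polyhedron is the shortest path distance $\dist(\mu,\mu')$.
The tropical vertices are the $k$ vectors $-\dist(\mu,\cdot)$; see \cite[\S4]{CJ} and \cite{SBYM}.
They are found by the Floyd--Warshall algorithm.
\end{proof}

\section{Hubs}\label{sec:hubs}
\noindent
We now bound each column of $V$ from above by the maximum of two vectors taken from a short list.

\begin{definition}
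A \emph{hub system} for $y$ consists of $O(n\log n)$ vectors in $\{0,\dots,U\}^m$, called \emph{hubs}, together with two hubs $r_e,r'_e$ and a set $P_e\subseteq E$ containing $e$, for each pair $e$.
With $\widehat D_i(e):=\max(r_e(i),r'_e(i))$ we require the following.
\begin{itemize}
\item[(H1)] We have $D_i(e)\le\widehat D_i(e)\le\max_{g\in P_e}D_i(g)$ for all $i$ and $e$.
\item[(H2)] Every pair in $P_e$ is reachable from $e$ by a path in $\Gamma$ that stays in $P_e$.
\item[(H3)] Each $P_e$ has $O(\log M)$ elements, and each pair lies in at most $\kappa=O(\log^4M)$ of the sets $P_e$.
\end{itemize}
The implied constants are absolute, and they are fixed by the next proof.
\end{definition}

\begin{theorem}\label{thm:hubs}
There is a randomized algorithm that runs in time $M(\log M)^{O(1)}$ and returns a hub system for $y$ with probability at least $1/2$.
\end{theorem}

Below, ``with high probability'' means with probability at least $1-M^{-c}$, where the constant $c$ can be made as large as we wish.
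We need approximate quantiles.
Let $\varphi$ be a real function on a finite set $X$, and let $0<\theta<1$ be a constant.
A value $\rho$ of $\varphi$ is a \emph{$\theta$-level} if
\[
  |\{\varphi>\rho\}|\ \le\ \theta|X|
  \qquad\text{and}\qquad
  |\{\varphi\ge\rho\}|\ \ge\ \theta|X|/2 \enspace.
\]
Among $K=O(\log M)$ uniform samples, the $\lceil3\theta K/4\rceil$-th largest value is a $\theta$-level with high probability.
Indeed, by the Dvoretzky--Kiefer--Wolfowitz inequality, with high probability all empirical tail frequencies are within $\theta/4$ of the true ones.

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
Let $\varepsilon=1/1800$.
The algorithm has four steps.

\smallskip
\emph{Step 1: sizes.}
For each pair $e$, sample leaves until $K=O(\log M)$ of them lie in $Z(e)$.
By Chernoff's bound, $Kn$ divided by the number of samples is within a factor $1\pm\varepsilon/10$ of $s(e)$, with high probability.
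Multiply this estimate by $1+\varepsilon/5$ and round up to a power of $1+\varepsilon/5$.
Together with $\tilde s(aa)=1$ this yields a function $\tilde s$ with $O(\log n)$ distinct values such that
\[
  s\ \le\ \tilde s\ \le\ (1+\varepsilon)s \enspace.
\]

\smallskip
\emph{Step 2: hubs.}
For each leaf $p$ and each value $\tau$ of $\tilde s$, let
\[
  W_p(\tau)\ :=\ \{c\in[n]\mid\tilde s(pc)\le\tau\} \enspace.
\]
This set contains $p$, and it has fewer than $2\tau$ elements by Lemma~\ref{lem:count}(3).
For each $i\in[m]$ compute a $\frac1{30}$-level $r_{p,\tau}(i)$ of the function $c\mapsto D_i(pc)$ on $W_p(\tau)$.
The vectors $r_{p,\tau}$ are the hubs.

\smallskip
The other two steps are carried out independently for each pair $e=ab$.

\smallskip
\emph{Step 3: climbing.}
Start with $f=e$.
For both $p\in\{a,b\}$ compute a $\frac13$-level $\tau_p$ of $c\mapsto\tilde s(pc)$ on $Z(f)$.
Then the set
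\[
  Z_p\ :=\ \{c\in Z(f)\mid\tilde s(pc)\ge\tau_p\}
\]
has at least $s(f)/6$ elements.
If $\tau_p>2\tilde s(f)$ for some $p$, draw $c\in Z_p$ uniformly, replace $f$ by $pc$, and repeat.
Otherwise stop, and assign the hubs $r_{a,\tau_a}$ and $r_{b,\tau_b}$ to $e$.

Each replacement multiplies $s(f)$ by more than $3/2$.
In particular $c\ne p$, there are $O(\log n)$ replacements, and $s(f)\ge s(e)$ throughout.
The pairs visited form a chain from $e$.
For the final $f$ and $\tau_p$, the set $W_p:=W_p(\tau_p)$ satisfies
\begin{equation}\label{eq:stable}
  \tfrac23\,s(f)\ \le\ |W_p\cap Z(f)|\ \le\ |W_p|\ <\ 2\tau_p\ \le\ 5\,s(f) \enspace.
\end{equation}

\smallskip
\emph{Step 4: probing.}
For both $p\in\{a,b\}$ make $O(\log M)$ independent \emph{probes}.
A probe draws $w\in Z_p$, then $u\in Z(pw)$, and, independently, $v\in W_p$, all uniformly.
It \emph{succeeds} if $v\ne p$ and $v\in Z(pu)$.
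In that case $u\ne p$ and $w\ne p$, because $Z(pp)=\{p\}$.
So appending $pw,pu,pv$ to the chain from Step~3 gives another chain from $e$.
Let $P_e$ consist of $e$ and the traces of the chains of all successful probes.

\smallskip
We turn to the analysis.
With high probability all estimates and all levels are correct.
We condition on a correct outcome of Steps~1 and~2.
For the analysis only, we halt the process for $e$ as soon as it computes an incorrect level.
These processes are still independent for different $e$, and with high probability none of them is halted.

\smallskip
\emph{Property} (H1).
Fix $i$ and $e=ab$.
By \eqref{eq:stable} we have $|W_a\cap W_b|\ge s(f)/3$.
At most $|W_p|/30<s(f)/6$ leaves $c\in W_p$ satisfy $D_i(pc)>r_{p,\tau_p}(i)$.
Hence some $c\in W_a\cap W_b$ satisfies $D_i(pc)\le r_{p,\tau_p}(i)$ for both $p$.
The ultrametric inequality gives $D_i(ab)\le\widehat D_i(ab)$.

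For the upper bound fix $p$, and let $Y=\{v\in W_p\mid D_i(pv)\ge r_{p,\tau_p}(i)\}$.
If $p\in Y$, then $r_{p,\tau_p}(i)=0$, and there is nothing to show.
So let $p\notin Y$.
By the definition of a level and by \eqref{eq:stable},
\[
  |Y|\ \ge\ |W_p|/60\ \ge\ s(f)/90\ \ge\ \tau_p/225 \enspace.
\]
Every $v\in Y$ has $s(pv)\le\tau_p$, and every $w\in Z_p$ has
\[
  s(pw)\ \ge\ \tau_p/(1+\varepsilon)\ \ge\ \tau_p-\varepsilon\tau_p\ \ge\ \tau_p-|Y|/8 \enspace.
\]
So Lemma~\ref{lem:king} applies to the leaf $p$ and $X=Z(pw)$.
It shows that a probe succeeds with $v\in Y$ with probability at least $\frac1{60}\cdot\frac1{3600}$.
With high probability this happens for at least one probe, simultaneously for all $2mN$ choices of $i$, $e$ and $p$.
Then $pv\in P_e$ and $D_i(pv)\ge r_{p,\tau_p}(i)$, as required.

\smallskip
\emph{Property} (H2).
This is Lemma~\ref{lem:chain}.

\smallskip
\emph{Property} (H3).
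By a \emph{draw} we mean the choice of $c$ in Step~3, or of $w$, $u$ or $v$ in Step~4.
There are at most $L=O(\log M)$ draws for each $e$, and so $|P_e|=O(\log M)$.
By \eqref{eq:stable}, each draw is uniform on a set of size at least $s(e)/6$, given the past.
Hence it produces a prescribed leaf with probability at most $6/s(e)$.

Next consider two draws that are consecutive in one of the sequences $c_1,\dots,c_k,w,u,v$, whether or not the probe succeeds.
Suppose first that they are not $u$ and $v$.
If the earlier one produced $c$, then the later one is uniform on a set of size at least $s(pc)/6$, for some $p\in\{a,b\}$.
For $u$ and $v$ we reverse the order, which is possible because $v$ is drawn independently of $w$ and $u$.
Given $w$ and $v$, the leaf $u$ is uniform on a set of size $s(pw)\ge\tau_p/(1+\varepsilon)\ge s(pv)/2$.
In either case, the probability that two given draws are consecutive and produce the pair $cc'$ is at most
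\[
  \frac{36}{s(e)}\sum_{p\in e}\Bigl(\frac1{s(pc)}+\frac1{s(pc')}\Bigr) \enspace.
\]
A pair $cc'\ne e$ can lie in $P_e$ only in two ways.
Either one of its leaves belongs to $e$ and the other one is drawn, or it is produced by two consecutive draws.
Therefore Lemma~\ref{lem:count}(4) gives
\[
\begin{aligned}
  \sum_{e\in E}\Pr[cc'\in P_e]\
  &\le\ 1+\sum_{p\in\{c,c'\}}\sum_{e\ni p}\frac{6L}{s(e)}
     +36L^2\sum_{p\in[n]}\Bigl(\frac1{s(pc)}+\frac1{s(pc')}\Bigr)\sum_{e\ni p}\frac1{s(e)}\\
  &\le\ 1+12L\Lambda+72L^2\Lambda^2\ =\ O(\log^4M) \enspace.
\end{aligned}
\]
The events $cc'\in P_e$ are independent for different $e$.
Chernoff's bound and a union bound over $cc'$ now show that (H3) holds with high probability.

\smallskip
\emph{Running time.}
The sets $W_p(\tau)$ are initial segments of the list of leaves sorted by $\tilde s(p\,\cdot)$.
So Step~2 takes time $M(\log M)^{O(1)}$.
Membership in all other sets from which we sample can be tested in constant time.
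Those used for the pair $e$ have at least $s(e)/6$ elements, and rejection sampling takes expected time $O(n/s(e))$ per sample.
Thus Steps~1, 3 and~4 take expected time
\[
  (\log M)^{O(1)}\sum_{e\in E}\frac n{s(e)}\ \le\ n^2\Lambda\,(\log M)^{O(1)} \enspace.
\]
We abort the algorithm if it exceeds ten times the resulting bound on its expected running time.
By Markov's inequality the total probability of failure stays below $1/2$.
\end{proof}

\section{Sparse transportation}\label{sec:main}
\noindent
Given a basic plan $y$ and a hub system for it, we compute a new plan by solving two flow problems.

The first network has a node of supply $N$ for each tree, a node of demand $m$ for each pair, and a transit node for each hub.
There is an arc of profit $r(i)$ from each tree $i$ to each hub $r$.
Further, there are arcs of profit zero from $r_e$ and $r'_e$ to $e$.
This makes $O(M\log M)$ arcs, each of capacity $mN$.
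By (H1), any plan can be routed through this network with a profit no smaller than its value.
So the maximal profit is at least $\opt$.

Compute a flow of maximal profit.
At each hub, match the incoming flow greedily with the outgoing flow.
The result is a plan $\hat y$ with $O(M\log M)$ nonzero entries and
\begin{equation}\label{eq:yhat}
  \sum_{i,e}\widehat D_i(e)\,\hat y_{ie}\ \ge\ \opt \enspace.
\end{equation}

The true value of $\hat y$ may be poor.
We use $\hat y$ only to select entries of $V$.
Let $S$ be the set of all $(i,h)\in[m]\times E$ for which there is a pair $e$ with $h\in P_e$ such that
\[
  \hat y_{ie}>0\qquad\text{or}\qquad y_{ig}>0\ \text{ for some } g\in P_e \enspace.
\]
This set contains the support of $y$.
By (H3) it has $O(M\log^5M)$ elements, and it can be listed in time $M(\log M)^{O(1)}$.
The second flow problem is the original transportation problem restricted to $S$.
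Let $y^+$ be a basic optimal solution of the restricted problem.

\begin{proposition}\label{prop:progress}
With $\delta=1/(2\kappa+1)$ we have
\[
  \opt-\val(y^+)\ \le\ (1-\delta)\bigl(\opt-\val(y)\bigr) \enspace.
\]
\end{proposition}

\begin{proof}
It suffices to exhibit a plan supported on $S$ whose value is at least $(1-\delta)\val(y)+\delta\opt$.
We start with the matrix $(1-\delta)y$ and make the following change for each $(j,e)$ with $\hat y_{je}>0$.

By (H1) and (H2) there is a simple path $e=g_0\to g_1\to\dots\to g_k$ in $\Gamma$, inside $P_e$, such that $D_j(g_k)\ge\widehat D_j(e)$.
Add $\delta\hat y_{je}$ to the entry $(j,g_k)$.
For each arc $h\to g$ of the path, move the total amount $\delta\hat y_{je}$ from column $g$ to column $h$.
This is done within the rows $i$ with $D_i(h)\ge D_i(g)$, in proportion to the entries $y_{ig}$.

The net effect on the marginals is to add $\delta\hat y_{je}$ to the sums of row $j$ and of column $e$.
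So the final matrix has the same row and column sums as $(1-\delta)y+\delta\hat y$.
Its support lies in $S$ by construction.

By (H3), the total amount moved out of a column $g$ is at most
\[
  \sum_{e\,:\,g\in P_e}\ \sum_{j}\delta\hat y_{je}\ \le\ \delta\kappa m \enspace.
\]
By \eqref{eq:parent}, row $i$ contributes at most the fraction $2y_{ig}/m$ to each such move.
Hence the entry $(i,g)$ loses at most $2\delta\kappa\,y_{ig}=(1-\delta)y_{ig}$.
The final matrix is therefore nonnegative, and it is a plan.

No move decreases the value.
The additions increase it by at least $\delta\sum_{j,e}\widehat D_j(e)\hat y_{je}$, which is at least $\delta\opt$ by \eqref{eq:yhat}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $V$ consist of $m$ equidistant trees on $n$ leaves, with integral distances bounded by $U$.
There is a Las Vegas algorithm that computes an optimal plan, a Fermat--Weber point, and a description of $\FW(V)$ by equations and inequalities, in expected time
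\[
  (mn+n^2)^{1+o(1)}\log^2U \enspace.
\]
\end{theorem}

\begin{proof}
The Northwest Corner Rule gives a basic plan $y$ in $O(m+N)$ time.
Then we proceed in rounds.
Each round first tests whether $y$ is optimal, by Corollary~\ref{cor:set}.
If so, that corollary provides the output, which is always correct.
Otherwise we run the algorithm of Theorem~\ref{thm:hubs}.
If it aborts, or if its output violates (H3) or has too many hubs, we keep $y$.
In all other cases we replace $y$ by $y^+$.
By (A1) and (A3), a round takes expected time $M^{1+o(1)}\log U$.

We do not verify (H1).
Whether it holds or not, we have $\val(y^+)\ge\val(y)$, because $S$ contains the support of $y$.
Regardless of the earlier rounds, a round finds a hub system with probability at least $1/2$.
In that case the gap $\opt-\val(y)$ shrinks by the factor $1-\delta$, by Proposition~\ref{prop:progress}.
The gap is an integer, and initially it is at most $mNU$.
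So it vanishes after $O(\kappa\log(MU))$ successful rounds.
The expected number of rounds is thus $O(\log^4M\,\log(MU))$, and the claim follows.
\end{proof}

The \emph{tropical median consensus tree} is the average of the tropical vertices of $\FW(V)$ \cite[Definition~20]{CJ}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:set} give the following.

\begin{corollary}\label{cor:consensus}
The ultrametric of the tropical median consensus tree can be computed in expected time $(mn+n^2)^{1+o(1)}\log^2U+O(d^3)$, where $d=\dim\FW(V)$.
\end{corollary}

By \cite[Corollary~19]{CJ} we have $d<\min\bigl(n-1,\gcd(m,N)\bigr)$.
So the second term is absorbed by the first if $m\ge n^2$, or if $\gcd(m,N)\le M^{1/3}$.

\begin{remark}
The term $O(d^3)$ accounts for one all-pairs shortest path computation on $d+1$ nodes, and any faster method for that task may be substituted.
Listing the tropical vertices cannot avoid such a computation.
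To see this, consider a complete digraph on $k$ nodes with integral arc lengths $1\le\gamma_{ij}\le U$, and put $\gamma_{ii}=0$.
For $A=(U-\gamma_{ij})$ the diagonal plan is optimal, whence $\FW(A)=\{z\mid z_i-z_j\le\gamma_{ij}\}$.
The tropical vertices of this polytrope are the negated rows of the distance matrix.
Example~\ref{ex:general} realizes it with $k$ trees on $2k+1$ leaves.
\end{remark}

\section{Conclusion}
\noindent
The transportation problem behind the tropical median of $m$ trees on $n$ leaves reduces, in expectation, to $O(\log^4M\,\log(MU))$ flow problems with $O(M\log^5M)$ arcs each, where $M=mn+n^2$.
The only subpolynomial loss beyond logarithms comes from the flow algorithm (A1).
The result is theoretical: we have not optimized the constants, and we have not implemented the method.

We leave two questions open.
First, our algorithm is randomized, and its running time depends on $\log U$, whereas the bound in \cite{CJ} is deterministic and strongly polynomial.
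It would be desirable to have our bound with these two properties.
Second, the term $n^2$ is unavoidable if the output is a plan or an ultrametric, but a median can also be written as a tree of size $O(n)$.
We do not know whether that tree can be found in time $(mn)^{1+o(1)}$ for all $m<n$.

\end{document}
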